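\documentclass[11pt,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Blind}{\textsc{BlindOracle}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\ALG}{\mathsf{ALG}}

\title{A Shorter and Sharper Analysis of BlindOracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In online caching with predictions, \Blind{} evicts the page whose next request is predicted to come last. Wei (2020) bounded its competitive ratio by $\min(1+2\frac{\eta}{\OPT},\,2+\frac{4}{k-1}\frac{\eta}{\OPT})$, where $k$ is the cache size and $\eta$ is the $\ell_1$ error of the predictions. His proof uses two potential functions and two long case analyses. We give a self-contained proof, about a page long, of the stronger bound $\min(1+\frac{\eta}{\OPT},\,2+\frac{1}{k-1}\frac{\eta}{\OPT})$. Both parts follow from one counting lemma about a window of consecutive requests. The coefficient $\frac1{k-1}$ is best possible.
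\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A learning-augmented online algorithm receives unreliable predictions about its input, and its guarantee should degrade gradually as the predictions get worse. Caching is a standard test case. Here requests for pages must be served from a cache of size $k$, and each eviction costs one unit. With full knowledge of the future, it is optimal to evict the page that is needed last \cite{Bel66}. With none, the best competitive ratio is $k$ for deterministic algorithms \cite{ST85} and $H_k=1+\frac12+\dots+\frac1k$ for randomized ones \cite{FKLMSY91,ACN00}.

In the model of Lykouris and Vassilvitskii \cite{LV18}, every request carries a prediction of the time at which its page will return. They, and then Rohatgi \cite{Roh20}, designed algorithms for this model based on marking. Wei \cite{Wei20} showed that one can do better by starting from \Blind{}, which applies the optimal offline rule to the predictions as if they were true. His main theorem states that its competitive ratio is at most
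\begin{equation}\label{eq:wei}
  \min\left(1+2\frac{\eta}{\OPT},\ 2+\frac{4}{k-1}\frac{\eta}{\OPT}\right),
\end{equation}
where $\eta$ is the $\ell_1$ error of the predictions and $\OPT$ is the optimal offline cost. Each half of \eqref{eq:wei} is proved by maintaining a matching between the online and offline caches and tracking a potential function, through eleven cases for the first half and thirteen for the second. A lemma from \cite{Roh20} then converts a count of inverted predictions into $\ell_1$ error.

\subsection{Our Contribution}

We prove \eqref{eq:wei}, with better constants, by a direct count. The proof has no potential function, matching or inversion count. It relies on no earlier result, not even the optimality of Belady's rule.

The idea is to look back from a time $t$ to the last eviction of a page that was predicted to return by $t$. If the predictions are right, everything cached at that moment is requested by time $t$, and nothing evicted afterwards is. So the window from that eviction to $t$ contains so many distinct pages that the optimum evicts there as often as \Blind{} does. A wrong prediction spoils this count only if it lies on the wrong side of $t$, and then only by one. Tiling time with such windows gives the first bound. Covering time with windows whose right ends lie on a grid of spacing $k-1$ gives the second.

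\begin{theorem}\label{thm:main}
Let $k\ge2$. On every input, and however ties are broken, the number $\ALG$ of evictions made by \Blind{} satisfies
\[
  \ALG\le\OPT+\eta
  \qquad\text{and}\qquad
  \ALG\le2\,\OPT+\frac{\eta}{k-1}+\frac{k-2}{2}.
\]
In particular, its competitive ratio is at most
\[
  \rho:=\min\left(1+\frac{\eta}{\OPT},\ 2+\frac{1}{k-1}\frac{\eta}{\OPT}\right),
\]
and hence at most \eqref{eq:wei}. If cost is measured in cache misses instead, the ratio $\rho$ holds with no additive term.
\end{theorem}

As in \cite{Wei20}, the known ways of combining two algorithms (Section~\ref{sec:combine}) then add worst-case protection.

\begin{corollary}\label{cor:comb}
Caching with predictions admits a deterministic algorithm with competitive ratio $2\min(\rho,k)$ and, for each fixed $\gamma\in(0,1/4)$, a randomized algorithm with competitive ratio $(1+\gamma)\min(\rho,H_k)$.
\end{corollary}

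Finally, two examples show that the last two terms in the second bound are needed.

\begin{proposition}\label{prop:lower}
\leavevmode
\begin{enumerate}
\item[(a)] For each $k\ge2$ there are inputs with $\OPT=1$, with $\eta$ arbitrarily large, and with $\ALG\ge\frac{\eta}{k-1}-3$.
\item[(b)] For infinitely many $k$ there is an input with $\ALG\ge2\,\OPT+\frac{4\eta}{k-1}+\Omega(k)$, when ties go against the least recently used page.
\end{enumerate}
\end{proposition}

By (b), an additive term of order $k$ is unavoidable when evictions are counted, even for the weaker ratio \eqref{eq:wei}.

\subsection{Related Work}

The closest work is that of Skachkov, Ponomaryov, Dorn and Demin \cite{SPDD24}, who prove the ratio $\min(1+\frac{\eta}{\OPT},\,3+\frac3k\frac{\eta}{\OPT})$ for \Blind{}. The first inequality of Theorem~\ref{thm:main} is therefore theirs, and only its proof is new here. They keep Wei's matching argument and use it to build a graph of mistaken evictions, which they refine by coloring its edges. They quote Wei's second bound with leading constant $4$. We prove the stronger form with leading constant $2$, as stated in the May 2020 arXiv version of \cite{Wei20}.

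Bansal, Coester, Kumar, Purohit and Vee \cite{BCKPV22} give a short potential function proof that Belady's rule is optimal. They point out that their technique also greatly simplifies Wei's eleven-case argument, which is the one for the bound without the factor $1/(k-1)$. Their potential compares how many pages each cache holds beyond a threshold. We also use a threshold, but a single one for each window.

Our only lower bound on the optimum is the classical one: a window with $D$ distinct pages forces $D-k$ evictions \cite{ST85,FKLMSY91}. Interval bounds of this kind also appear in work on prefetching \cite{DH11,MMRS24}. The fact about minimal covers by intervals used in Section~\ref{sec:second} is folklore.

\subsection{Recent Developments}

A new preprint of Skachkov et al.\ \cite{SPDD26} gives a randomized algorithm whose ratio depends only logarithmically on $\eta/(k\cdot\OPT)$, together with a matching lower bound. That algorithm alternates between a modified \Blind{}, again analyzed through a matching potential, and a randomized rule. Our subject is the unmodified deterministic algorithm, for which Proposition~\ref{prop:lower}(a) shows that the dependence is linear.

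\section{Preliminaries}

\subsection{Setup and Notation}

We use the model and notation of \cite{Wei20}. At time $i=1,\dots,n$, page $\sigma_i$ is requested and a real prediction $h_i$ is revealed. Let $y_i$ be the time of the next request for $\sigma_i$, or $n+1$ if there is none. The error is $\eta=\sum_i|h_i-y_i|$. Caches start empty and hold at most $k$ pages, the requested page must be brought into the cache, and cost is the number of evictions. An algorithm has competitive ratio $c$ if its cost is at most $c\cdot\OPT$ plus a constant depending only on $k$. We assume $k\ge2$, since for $k=1$ there are no choices to make.

Following Wei, we identify a cached page with its most recent request. Thus request $i$ enters the cache at time $i$ and stays until it is evicted or until it is replaced, free of charge, by request $y_i$. Once it has left, it never comes back.

\subsubsection*{BlindOracle}
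This algorithm evicts only on a miss with a full cache. It then evicts a cached request $i$ for which $h_i$ is largest, breaking ties arbitrarily.

\subsubsection*{Windows}
For integers $s\le t$, the \emph{window} $(s,t]$ consists of the times $s+1,\dots,t$. We write $\ALG(s,t]$ and $\OPT(s,t]$ for the numbers of evictions made in this window by \Blind{} and by one fixed optimal offline algorithm for the whole input. We allow $s<0$; nothing happens before time $1$.

\subsection{Combining Two Algorithms}\label{sec:combine}

The following results, in the form given in \cite{Wei20}, are needed only for Corollary~\ref{cor:comb}.

\begin{theorem}[\cite{FKLMSY91,BB00}]\label{thm:comb}
Take two online caching algorithms, and let $C(\sigma)$ be the smaller of their (expected) costs on input $\sigma$. Some online algorithm has cost at most $2C(\sigma)+O_k(1)$, and it is deterministic if the two given ones are. For each $\gamma\in(0,1/4)$, some randomized online algorithm has expected cost at most $(1+\gamma)C(\sigma)+O(k/\gamma)$.
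\end{theorem}

\subsection{From \texorpdfstring{$\ell_1$}{l1} Loss to Thresholds}

Say that request $i$ \emph{straddles} a real number $\theta$ if exactly one of $h_i$ and $y_i$ exceeds $\theta$. Let $d(\theta)$ be the number of requests that straddle $\theta$, and put
\[
  e_t=\min_{t\le\theta<t+1}d(\theta)\qquad(t=1,\dots,n).
\]
The numbers straddled by request $i$ form an interval of length $|h_i-y_i|$. Hence
\begin{equation}\label{eq:sum}
  \sum_{t=1}^n e_t\ \le\ \int_{-\infty}^{\infty}d(\theta)\,\mathrm d\theta\ =\ \eta.
\end{equation}

\section{A First Bound for \Blind{}}\label{sec:first}

Both bounds rest on the following lemma. It says that each time $t$ ends a window of length at least $k-1$ on which \Blind{} loses at most $e_t$ to the optimum.

\begin{lemma}\label{lem:window}
For each $t\in\{1,\dots,n\}$ there is an integer $s\le t-k+1$ such that
\[
  \ALG(s,t]\le\OPT(s,t]+e_t.
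\]
\end{lemma}

\begin{proof}
If \Blind{} has evicted nothing by time $t$, any $s$ will do. So assume that it has, in which case its cache is full after time $t$. Fix $\theta\in[t,t+1)$ with $d(\theta)=e_t$. Let $r\le t$ be the last time at which \Blind{} evicts a request with prediction at most $\theta$, and let $r=0$ if there is no such time. Let $D$ be the number of distinct pages requested at times in $[r,t]$. We claim that
\begin{equation}\label{eq:count}
  k+\ALG(r,t]\le D+e_t.
\end{equation}

The left side counts the requests that \Blind{} either holds after time $t$ or evicts during $(r,t]$. At most $e_t$ of them straddle $\theta$. Let $i$ be one that does not. If $i$ is held after time $t$, then $y_i\ge t+1>\theta$. If $i$ is evicted during $(r,t]$, then $h_i>\theta$ by the choice of $r$. Since $i$ does not straddle $\theta$, in either case both $h_i$ and $y_i$ exceed $\theta$.

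From $h_i>\theta$ we get $i\ge r$. Otherwise $i$ was in the cache when request $r$ arrived, and \Blind{} would not have evicted a request with a smaller prediction. From $y_i>\theta\ge t$ we then get that $i$ is the last request for its page in $[r,t]$. There are only $D$ such last requests, and \eqref{eq:count} follows.

If $r\le t-k+1$, take $s=r$. Each of the $D$ pages is either evicted by the optimum during $(r,t]$ or held by it after time $t$. So $D\le k+\OPT(r,t]$, and \eqref{eq:count} gives the lemma.

If $r>t-k+1$, take $s=t-k+1$. There is at most one eviction per time step, and $D\le t-r+1$. So \eqref{eq:count} gives
\[
  \ALG(s,t]\le(r-s)+\ALG(r,t]\le(r-s)+(t-r+1)-k+e_t=e_t.\qedhere
\]
\end{proof}

For each $t$, fix such an $s$ and write $W_t=(s,t]$.

\begin{proposition}\label{prop:one}
$\ALG\le\OPT+\eta$.
\end{proposition}

\begin{proof}
Take the window $W_n=(s,n]$, then $W_s$, and so on, until time $1$ is covered. These windows are disjoint, cover all $n$ times, and have distinct right ends. Add up Lemma~\ref{lem:window} over them and apply \eqref{eq:sum}.
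\end{proof}

\section{A Second Bound by Averaging}\label{sec:second}

Since the windows have length at least $k-1$, we can cover time using only every $(k-1)$-th of them. The price is that they may overlap.

\begin{proposition}\label{prop:two}
$\ALG\le2\,\OPT+\frac{\eta}{k-1}+\frac{k-2}{2}$.
\end{proposition}

\begin{proof}
For $a\in\{0,\dots,k-2\}$, let $T_a$ be the set of $t\in\{1,\dots,n\}$ with $t\equiv n-a\pmod{k-1}$. The windows $W_t$ with $t\in T_a$ cover the times $1,\dots,n-a$. Choose a minimal subfamily that still covers these times. No time lies in three of its windows, because among three intervals with a common point, one is contained in the union of the other two. Add up Lemma~\ref{lem:window} over the subfamily, and allow one eviction for each of the last $a$ times. This gives
\[
  \ALG\le2\,\OPT+\sum_{t\in T_a}e_t+a.
\]
The sets $T_a$ partition $\{1,\dots,n\}$, so averaging over the $k-1$ values of $a$ and applying \eqref{eq:sum} completes the proof.
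\end{proof}

\section{Proofs of the Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two inequalities are Propositions~\ref{prop:one} and~\ref{prop:two}. Now count misses instead of evictions. If at most $k$ distinct pages are requested, \Blind{} misses once per page and is optimal. Otherwise the two costs are $\ALG+k$ and $\OPT+k$, and the two inequalities give
\[
  \ALG+k\le(\OPT+k)+\eta
  \qquad\text{and}\qquad
  \ALG+k\le2(\OPT+k)+\frac{\eta}{k-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:comb}]
Apply Theorem~\ref{thm:comb} to \Blind{} and a second algorithm. In the deterministic case use LRU, which is $k$-competitive \cite{ST85}. In the randomized case use \textsc{Equitable}, which is $H_k$-competitive \cite{ACN00}.
\end{proof}

\section{Lower Bounds for \Blind{}}

The first example adapts the one used in \cite{LV18} to show that \Blind{} is not robust, in which a page with a very early prediction gets stuck in the cache.

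\begin{proof}[Proof of Proposition~\ref{prop:lower}]
(a) Let $n>k$. Request a page $z$ once, with $h_1=1$, and then request $k$ other pages cyclically, with exact predictions. Then $\eta=n$, and $\OPT=1$ since it suffices to evict $z$. \Blind{} never evicts $z$, so from time $k$ on its cache is full and lacks one page of the cycle. That page is not the one just requested, so it is among the next $k-1$ requests. Hence $\ALG\ge\lfloor\frac{n-k}{k-1}\rfloor\ge\frac{\eta}{k-1}-3$.

(b) Let $m\ge1$ and $k=4m+5$. Request the pages $1,\dots,k+1$ followed by $1,\dots,m$, and let every prediction be $n+1$. Then \Blind{} behaves as LRU, so $\ALG=m+1$. Evicting page $k$ shows that $\OPT=1$. Only the first $m$ predictions are wrong, and their errors are $m,m-1,\dots,1$, so $\eta=m(m+1)/2$. Therefore
\[
  \ALG-2\,\OPT-\frac{4\eta}{k-1}=\frac m2-1=\Omega(k).\qedhere
\]
\end{proof}

\begin{remark*}
The definition of competitiveness in \cite{Wei20} allows an additive constant, but none appears in the derivation of \eqref{eq:wei}. That derivation bounds the number of pairs with $y_i<y_j$ and $h_i\ge h_j$ by $2\eta$. This step needs a correction for the requests that share the value $y_j=n+1$: the input in (b) has at least $m(k+1)>2\eta$ such pairs. The proof above does not use that step.
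\end{remark*}

\end{document}
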